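\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\vv}{\mathrm{v}}
\newcommand{\dom}{\operatorname{dom}}

\title[Normalized solutions by direct minimization]{Normalized solutions of nonlinear Dirac equations on noncompact metric graphs by direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

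\begin{document}

\begin{abstract}
We consider the nonlinear Dirac equation
\[
\D u-\omega u=a\chi_\K\abs{u}^{p-2}u,\qquad \int_\G\abs{u}^2\,dx=1,
\]
on a noncompact metric graph $\G$ with compact core $\K$. For $2<p<4$, He and Ji used penalization and a mountain pass argument to prove an alternative, which gives a solution when $a>0$ is small or $\K$ is a tree of a special type. We give a short and elementary proof that a solution exists for every graph and every $a>0$. It comes from one minimization problem on $\K$, whose unknowns are the frequency, a potential and the upper component of the spinor. The same argument applies to $p\geq4$ when $a$ is large, and to $4\le p<6$ when $\K$ is long.
\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be a connected metric graph with finitely many edges. Each edge $e$ is a copy $I_e$ of a compact interval $[0,\ell_e]$ or of the half-line $[0,+\infty)$, and we assume that both kinds occur. The bounded edges form the compact core $\K$, which is connected and contains all the vertices. We write $\abs{\K}$ for its total length and $\chi_\K$ for its characteristic function. The half-lines $\h_1,\dots,\h_N$ start at vertices $\vv_1,\dots,\vv_N$, not necessarily distinct. Differential equations on such graphs describe waves in thin branched media; see \cite{BK}.

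For nonlinear Schr\"odinger equations, solutions of prescribed $L^2$ norm, called normalized solutions, are the subject of a large literature. We mention \cite{AST} for a nonlinearity acting on the whole graph and \cite{BCJS,ST,Te} for one confined to $\K$. In the subcritical range the Schr\"odinger energy is bounded below on the $L^2$ sphere, so one can try to minimize it. This is no longer possible for the Dirac operator
\[
\D=-\imath c\,\sigma_1\frac{d}{dx}+mc^2\sigma_3,\qquad
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad m,c>0,
\]
whose quadratic form is strongly indefinite.

Borrelli, Carlone and Tentarelli \cite{BCT} found bound states of the equation
\begin{equation}\label{eq:nld}
\D u-\omega u=a\chi_\K\abs{u}^{p-2}u,\qquad a>0,\quad p>2,
\end{equation}
for each fixed frequency $\omega\in(-mc^2,mc^2)$. The study of its normalized solutions was begun by He and Ji \cite{HJ}, who adapted the method of \cite{BES,DYZ}. They penalize the constraint, reduce the functional to the positive spectral subspace, apply the mountain pass theorem, and pass to the limit in two parameters. More recently, Chen and Guo \cite{CG} combined a reduction with genus theory to obtain multiple normalized solutions for $2<p<6$ when $a$ and $c$ are large.

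We use the vertex conditions of \cite{BCT}. The spaces $L^p$ and $H^1$ are defined edge by edge, and $\norm{\cdot}_2$ is the norm of $L^2(\G,\mathbb C^2)$.

\begin{definition}\label{def:D}
The domain $\dom(\D)$ consists of the spinors $u=(u^1,u^2)^T\in H^1(\G,\mathbb C^2)$ such that $u^1$ is continuous on $\G$ and
\begin{equation}\label{eq:kirchhoff}
\sum_{e\succ\vv}u^2_e(\vv)_\pm=0\qquad\text{at every vertex }\vv.
\end{equation}
The sum runs over the ends of edges at $\vv$, an initial end contributing $u^2_e(0)$ and a terminal end $-u^2_e(\ell_e)$. A \emph{normalized solution} of \eqref{eq:nld} is a pair $(u,\omega)\in\dom(\D)\times(-mc^2,mc^2)$ which satisfies \eqref{eq:nld} on every edge and has $\norm{u}_2=1$.
\end{definition}

For $2<p<4$, the main theorem of He and Ji \cite[Theorem 1.2]{HJ} asserts that one of the following holds:
\begin{enumerate}[label=\rm(\roman*)]
\item equation \eqref{eq:nld} has a normalized solution;
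\item for every $\omega\in(-mc^2,mc^2)$, it has a solution $u\in\dom(\D)$ with $0<\norm{u}_2<1$.
\end{enumerate}
They deduce (i) in two situations. The first is $a<a_0$, where $a_0$ is recalled in \eqref{eq:a0} below, and there they show that (ii) fails \cite[Theorem 1.3]{HJ}. The second is that $\K$ is a tree in which all leaves but at most one carry a half-line \cite[Theorem 1.4]{HJ}. We prove that (i) always holds.

\begin{theorem}\label{th:main}
Let $2<p<4$. For every graph $\G$ as above and all $m,c,a>0$, equation \eqref{eq:nld} has a normalized solution.
\end{theorem}

Since multiplying $u$ by a constant only changes $a$, every positive value of $\norm{u}_2$ is attained as well.

\begin{corollary}\label{co:HJ}
Theorems 1.2, 1.3 and 1.4 of \cite{HJ} hold. More precisely, for $2<p<4$, statement {\rm(i)} is true for all $a>0$, and statement {\rm(ii)} is false for $0<a\le 2a_0$.
\end{corollary}

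The restriction $p<4$ enters only through one test function, so we also obtain the following result.

\begin{theorem}\label{th:super}
Let $p\geq4$. Then \eqref{eq:nld} has a normalized solution in each of the following cases:
\begin{enumerate}[label=\rm(\alph*)]
\item $a$ exceeds a constant depending only on $m,c,p,N$ and $\abs{\K}$;
\item $p<6$ and $\abs{\K}$ exceeds a constant depending only on $m,c,p,N$ and $a$.
\end{enumerate}
\end{theorem}

Theorem \ref{th:super} does not replace the results of \cite{HJ} for $p\ge4$, which also confine $\omega$ to a prescribed part of $(-mc^2,mc^2)$. We do not treat the case $a<0$.

The idea is to regard $V=a\abs{u}^{p-2}$ as an independent unknown. For given $\omega$ and $V$, the lower component of $u$ can be eliminated pointwise, leaving a scalar Sturm--Liouville form. We minimize $\omega$ plus a multiple of $\int_\K V^{p/(p-2)}$, subject to this form being nonpositive at some $f\not\equiv0$. Varying $f$ gives the linear Dirac equation, varying $V$ gives the nonlinearity, and varying $\omega$ gives the normalization. We may take $f\ge0$, and this keeps $\omega$ away from $-mc^2$ whatever the topology of $\G$. The proof of Theorem \ref{th:main} needs only calculus and weak compactness on bounded intervals. It uses no spectral theory, fractional Sobolev spaces, penalization or minimax theorem.

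Several ingredients are borrowed. Eliminating the lower component is the basis of the min-max principle of Talman \cite{Ta} and of Dolbeault, Esteban and S\'er\'e \cite{DES}. Optimizing an eigenvalue over potentials goes back to Keller \cite{Ke}. The work closest to ours in method is that of Dolbeault, Gontier, Pizzichillo and Van Den Bosch \cite{DGPV}. Using the Birman--Schwinger operator, they show that optimal potentials of given Lebesgue norm for the Dirac operator on $\mathbb R^d$ lead to the nonlinearity in \eqref{eq:nld}. Fixing the mass by optimizing over the frequency appears in \cite{DDGS,DST}; see \cite{GW} for indefinite problems. The test function in Lemma \ref{lem:gap} is the one from Moser's proof of the Harnack inequality \cite{Mo}.

Section \ref{sec:prelim} sets up and solves the minimization problem. Theorem \ref{th:main} is proved in Section \ref{sec:main}. Sections \ref{sec:cor} and \ref{sec:super} contain the proofs of Corollary \ref{co:HJ} and Theorem \ref{th:super}.

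\section{Preliminaries}\label{sec:prelim}

Dividing \eqref{eq:nld} by $c$ replaces $(m,c,\omega,a)$ by $(mc,1,\omega/c,a/c)$. We therefore take $c=1$, except in Section \ref{sec:cor}. Unless stated otherwise, $p>2$ is arbitrary, and
\[
q:=\frac{p}{p-2},\qquad p':=\frac{p}{p-1}.
\]

\subsection{Reduction to the compact core}
For $u=(f,\imath g)^T$ with $f,g$ real, the equation $\D u-\omega u=Vu$ reads, on each edge,
\begin{equation}\label{eq:system}
f'=-(m+\omega+V)g,\qquad g'=-(m-\omega-V)f.
\end{equation}
For $\abs{\omega}<m$, put
\[
\kappa=\kappa(\omega):=\sqrt{m^2-\omega^2},\qquad \tau=\tau(\omega):=\sqrt{\frac{m-\omega}{m+\omega}}.
\]
Let $X$ be the space of continuous functions $f:\K\to\mathbb R$ which belong to $W^{1,p'}$ on each edge. Given $\omega$, a function $V\geq0$ on $\K$ and $f\in X$, we write $W:=m+\omega+V$ and define the \emph{associated spinor} $u=(f,\imath g)^T$ on $\G$ by
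\begin{equation}\label{eq:spinor}
g=-\frac{f'}{W}\quad\text{on }\K,\qquad\qquad f=f(\vv_j)e^{-\kappa x},\quad g=\tau f\quad\text{on }\h_j.
\end{equation}
On $\h_j$ this spinor solves \eqref{eq:system} with $V=0$, and
\begin{equation}\label{eq:tail}
\int_{\h_j}\abs{u}^2\,dx=\frac{1+\tau^2}{2\kappa}f(\vv_j)^2=-\frac{d\tau}{d\omega}\,f(\vv_j)^2,
\end{equation}
both coefficients being equal to $m/(\kappa(m+\omega))$.

\subsection{The minimization problem}
Define
\begin{align*}
Q(\omega,V,f)&:=\int_\K\Big(\frac{\abs{f'}^2}{m+\omega+V}+(m-\omega-V)f^2\Big)dx+\tau(\omega)\sum_{j=1}^Nf(\vv_j)^2,\\
E(\omega,V)&:=\omega+\frac aq\int_\K\Big(\frac Va\Big)^q\,dx,
\end{align*}
where $Q$ may take the value $+\infty$. Fix $\omega_0\in(-m,m)$ and set
\[
\A:=\big\{(\omega,V,f)\in[\omega_0,m)\times L^q(\K)\times X:\ V\geq0,\ f\not\equiv0,\ Q(\omega,V,f)\leq0\big\},\qquad \mu:=\inf_{\A}E.
\]

\begin{lemma}\label{lem:level}
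If $2<p<4$, then $\mu<m$.
\end{lemma}

\begin{proof}
For $\omega\in[\omega_0,m)$, the constants $f=1$ and $V=m-\omega+N\tau/\abs{\K}$ give $Q=0$. Hence
\begin{equation}\label{eq:test}
\mu\leq m-(m-\omega)+\frac{\abs{\K}}{qa^{q-1}}\Big(m-\omega+\frac{N\tau(\omega)}{\abs{\K}}\Big)^q.
\end{equation}
As $\omega\to m$, the last term is $O((m-\omega)^{q/2})$, and $q>2$.
\end{proof}

\begin{lemma}\label{lem:min}
If $\mu<m$, then $\mu$ is attained at some $(\omega,V,f)\in\A$ with $f\geq0$.
\end{lemma}

\begin{proof}
Let $(\omega_n,V_n,f_n)$ be a minimizing sequence. Replacing $f_n$ by a multiple of $\abs{f_n}$, we may assume $f_n\geq0$ and $\max_\K f_n=1$. The sequence $V_n$ is bounded in $L^q(\K)$, and $Q\leq0$ gives $\int_\K\abs{f_n'}^2/W_n\,dx\leq\int_\K V_n\,dx$. By H\"older's inequality,
\[
\norm{f_n'}_{L^{p'}(\K)}^2\leq\norm{W_n}_{L^q(\K)}\int_\K\frac{\abs{f_n'}^2}{W_n}\,dx
\]
is bounded. Along a subsequence, then, $\omega_n\to\omega\in[\omega_0,\mu]$, $V_n\rightharpoonup V\geq0$ in $L^q$, $f_n'\rightharpoonup f'$ in $L^{p'}$, and $f_n\to f$ uniformly. In particular $f\geq0$, $\max_\K f=1$ and $E(\omega,V)\leq\mu$. The functional
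\[
\int_\K\frac{\abs{f'}^2}{W}\,dx=\sup_{\xi\in L^\infty(\K)}\int_\K(2f'\xi-W\xi^2)\,dx
\]
is a supremum of weakly continuous functions of $(f',W)$, so it is weakly lower semicontinuous. The other terms of $Q$ converge. Thus $Q(\omega,V,f)\leq0$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

In the next two lemmas we assume $\mu<m$. We let $(\omega,V,f)$ be the minimizer of Lemma \ref{lem:min} and $u$ the associated spinor. Note that $u\in L^2$, since $\int_\K Wg^2\,dx<\infty$ and $W\ge m+\omega>0$. Also $V\not\equiv0$, since $Q(\omega,0,f)>0$. Multiplying $f$ by a positive constant gives another minimizer, so we may normalize it by
\begin{equation}\label{eq:scale}
\int_\K\abs{u}^2\,dx=\int_\K(V/a)^{q-1}\,dx>0.
\end{equation}

\begin{lemma}\label{lem:EL}
We have $V=a\abs{u}^{p-2}$ on $\K$ and, for every Lipschitz function $\psi:\K\to\mathbb R$,
\begin{equation}\label{eq:weak}
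B(\psi):=\int_\K\big(-g\psi'+(m-\omega-V)f\psi\big)\,dx+\tau\sum_{j=1}^Nf(\vv_j)\psi(\vv_j)=0.
\end{equation}
The spinor $u$ belongs to $\dom(\D)$ and solves \eqref{eq:nld}. Moreover $\norm{u}_2\leq1$, with equality if $\omega>\omega_0$.
\end{lemma}

\begin{proof}
Consider directions $h=(\sigma,\phi,\psi)$ with $\sigma\in\mathbb R$, $\phi\in L^\infty(\K)$ and $\psi$ Lipschitz, where we require $\sigma\geq0$ if $\omega=\omega_0$. Differentiate $Q(\omega+t\sigma,V+t\phi,f+t\psi)$ and $E(\omega+t\sigma,(V+t\phi)_+)$ at $t=0$. Dominated convergence applies because $W\geq m+\omega>0$, and by \eqref{eq:tail} the derivatives are
\[
Q'h=-\sigma\norm{u}_2^2-\int_\K\abs{u}^2\phi\,dx+2B(\psi),\qquad E'h=\sigma+\int_\K(V/a)^{q-1}\phi\,dx.
\]
They cannot both be negative. Otherwise, as $Q$ is nonincreasing in $V$, the triple $(\omega+t\sigma,(V+t\phi)_+,f+t\psi)$ would lie in $\A$ and have $E<\mu$ for small $t>0$.

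For $h_0=(0,1,0)$, \eqref{eq:scale} says that $(E'+Q')h_0=0$ and $Q'h_0\neq0$. So by adding a multiple of $h_0$ to any $h$, we can make $E'h$ and $Q'h$ equal without changing their sum. The sum is therefore nonnegative:
\[
\sigma\big(1-\norm{u}_2^2\big)+\int_\K\big((V/a)^{q-1}-\abs{u}^2\big)\phi\,dx+2B(\psi)\geq0.
\]
Taking $\sigma=0$, and $\phi,\psi$ with either sign, gives \eqref{eq:weak} and $(V/a)^{q-1}=\abs{u}^2$, that is, $V=a\abs{u}^{p-2}$. Then $\sigma=1$ gives $\norm{u}_2\leq1$, and $\sigma=-1$ gives equality when $\omega>\omega_0$.

For $\psi$ supported inside an edge, \eqref{eq:weak} is the second equation in \eqref{eq:system}; the first is the definition of $g$. Hence $g'\in L^q(\K)$, so $g$ and $V$ are continuous on each closed edge of $\K$, and $u\in H^1(\G,\mathbb C^2)$ solves \eqref{eq:nld}. Finally, since $\tau f(\vv_j)=g_{\h_j}(0)$, integration by parts turns \eqref{eq:weak} into $\sum_\vv\psi(\vv)\sum_{e\succ\vv}g_e(\vv)_\pm=0$. This is \eqref{eq:kirchhoff}.
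\end{proof}

It remains to exclude $\omega=\omega_0$ when $\omega_0$ is close to $-m$. If $\kappa$ is small, the bound $\norm{u}_2\le1$ forces $u$ to be small on the half-lines. Positivity then forces $f$ to be small on all of $\K$, which the constraint forbids.

\begin{lemma}\label{lem:gap}
There is $\kappa_*>0$, independent of $\omega_0$, such that $\kappa(\omega)\geq\kappa_*$ whenever $\omega\leq0$.
\end{lemma}

\begin{proof}
Put $\varepsilon:=\sqrt{2\kappa}$. By \eqref{eq:tail} and $\norm{u}_2\leq1$, both $f(\vv_j)$ and $\tau f(\vv_j)$ are at most $\varepsilon$. Since $f\geq0$, we may take $\psi=1/(f+\varepsilon)$ in \eqref{eq:weak}, which gives
\[
\int_\K\frac{\abs{f'}^2}{W(f+\varepsilon)^2}\,dx=\int_\K\frac{(m-\omega-V)f}{f+\varepsilon}\,dx+\sum_{j=1}^N\frac{\tau f(\vv_j)}{f(\vv_j)+\varepsilon}\leq(m-\omega)\abs{\K}+N.
\]
From $t\leq1+t^q$ and $E(\omega,V)<m$ we get $\int_\K V\,dx\leq a\abs{\K}+2mq$. Therefore
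\[
2\int_\K\frac{\abs{f'}}{f+\varepsilon}\,dx\leq\int_\K\Big(\frac{\abs{f'}^2}{W(f+\varepsilon)^2}+W\Big)dx\leq\Lambda:=(2m+a)\abs{\K}+N+2mq.
\]
Integrating the derivative of $\log(f+\varepsilon)$ along a simple path in $\K$ that starts at $\vv_1$, we find $f+\varepsilon\leq2\varepsilon e^{\Lambda/2}$. Thus
\begin{equation}\label{eq:upper}
f^2\leq8e^{\Lambda}\kappa\qquad\text{on }\K.
\end{equation}

On the other hand, the integrand of $Q$ equals
\[
(m+\omega)g^2+(m-\omega)f^2-V(f^2-g^2),
\]
which is nonnegative where $f=0$. As $Q\leq0$, it is nonpositive at some point where $f>0$. If $\omega\le0$, then $V(f^2-g^2)\geq mf^2$ at that point, so $g^2<f^2$ and $V\geq m$ there. By \eqref{eq:upper},
\[
(m/a)^{q-1}\leq(V/a)^{q-1}=f^2+g^2\leq2f^2\leq16e^{\Lambda}\kappa.
\]
We may take $\kappa_*=(m/a)^{q-1}e^{-\Lambda}/16$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Choose $\omega_0\in(-m,0)$ with $\kappa(\omega_0)<\kappa_*$. Lemmas \ref{lem:level} and \ref{lem:min} provide a minimizer, and $\omega\neq\omega_0$ by Lemma \ref{lem:gap}. By Lemma \ref{lem:EL}, $(u,\omega)$ is a normalized solution.
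\end{proof}

\begin{remark}
The alternative of \cite[Theorem 1.2]{HJ} does not even require Lemma \ref{lem:gap}. If (i) fails, then Lemma \ref{lem:EL} forces $\omega=\omega_0$ and $0<\norm{u}_2<1$ for every $\omega_0\in(-m,m)$, which is (ii).
\end{remark}

\section{Proof of Corollary \ref{co:HJ}}\label{sec:cor}

Statement (i) is Theorem \ref{th:main}, so only the failure of (ii) remains. Here $c>0$ is arbitrary. The operator $\D$ is self-adjoint with spectrum $(-\infty,-mc^2]\cup[mc^2,+\infty)$ \cite{BCT}, so the norm $\norm{u}:=\norm{\abs{\D}^{1/2}u}_2$ satisfies $\norm{u}^2\geq mc^2\norm{u}_2^2$. The threshold in \cite{HJ} is by definition
\begin{equation}\label{eq:a0}
a_0=\frac{(mc^2)^{(4-p)/2}}{2C_{p,\K}},
\end{equation}
where $C_{p,\K}$ is a constant such that $\int_\K\abs{u}^p\,dx\leq C_{p,\K}\norm{u}^{p-2}\norm{u}_2^2$ for all $u\in\dom(\abs{\D}^{1/2})$.

The following computation is that of \cite[Section 4]{HJ}, with a factor $2$ saved. Let $u\neq0$ solve \eqref{eq:nld} with $\omega=0$, and put $w=\operatorname{sgn}(\D)u$. Then $\norm{w}=\norm{u}$ and $\norm{w}_2=\norm{u}_2$, so
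\[
\norm{u}^2=(\D u,w)_{L^2}\leq a\norm{u}_{L^p(\K)}^{p-1}\norm{w}_{L^p(\K)}\leq aC_{p,\K}\norm{u}^{p-2}\norm{u}_2^2\leq\frac{a}{2a_0}\norm{u}^2\norm{u}_2^{p-2}.
\]
If $a\leq2a_0$, this gives $\norm{u}_2\geq1$, and (ii) fails at $\omega=0$. \qed

\section{Proof of Theorem \ref{th:super}}\label{sec:super}

Choose $\omega_0\in(-m,0)$ as in the proof of Theorem \ref{th:main}. Lemmas \ref{lem:min}, \ref{lem:EL} and \ref{lem:gap} hold for all $p>2$, so it suffices to show that $\mu<m$.

In case (a), take $\omega=0$ in \eqref{eq:test}. We obtain $\mu<m$ as soon as $qma^{q-1}>\abs{\K}(m+N/\abs{\K})^q$.

In case (b), suppose that $\abs{\K}^{-2}\leq m$ and take $\omega=m-\abs{\K}^{-2}$. Then $\tau\leq m^{-1/2}\abs{\K}^{-1}$, and \eqref{eq:test} gives
\[
\mu\leq m-\abs{\K}^{-2}+\frac{(1+Nm^{-1/2})^q}{qa^{q-1}}\abs{\K}^{1-2q}.
\]
Since $p<6$ means $q>3/2$, the right-hand side is less than $m$ when $\abs{\K}$ is large. \qed

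\end{document}
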